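\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Sl}{\mathfrak{S}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\up}[1]{{}^{*}#1}
\newcommand{\pole}{{\bot\!\!\!\bot}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\fas}{\forall^{\mathrm{st}}}
\newcommand{\exs}{\exists^{\mathrm{st}}}
\newcommand{\defeq}{\triangleq}
\newcommand{\pr}[1]{\mathsf{#1}}
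\newcommand{\no}{{\sim}}
\newcommand{\Los}{\L o\'s}

\title[Realizers for the whole theory of the ultrapower]{Realizers for the whole theory of the ultrapower:\\ Idealization, Standardization and Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{classical realizability, nonstandard arithmetic, ultrapowers, local state, coroutines, bar recursion}

\begin{document}

\begin{abstract}
We give a classical realizability interpretation of nonstandard second-order arithmetic, obtained by taking the ultrapower of Krivine's machine. It is compositional and satisfies \Los' theorem for all internal formulas. For poles defined by termination, we prove that a sentence, internal or external, is realized by a program if and only if it is true in the Lightstone--Robinson ultrapower. In particular, Idealization with arbitrary parameters, Standardization for arbitrary formulas and Transfer with standard set parameters are realized together. This removes the restrictions in the stateful interpretation of Dinis and Miquey, and settles the problems they left open on the quotient, on Standardization and on classical logic. For their reading of standardness we also give short realizers of Idealization and Standardization, valid for every pole, and we show that this reading cannot realize Transfer.
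\end{abstract}
\maketitle

\section{Introduction}

In this paper we give programs that realize the principles of nonstandard analysis, in the language of second-order arithmetic. The programs are closed $\lambda$-terms with numerals and \texttt{call/cc}. The interpretation follows the ultrapower construction as presented by Lightstone and Robinson~\cite{LR75}, including the quotient.

Nelson~\cite{Nel77} organized nonstandard reasoning around three principles. Idealization produces nonstandard objects, Standardization turns any property of standard numbers into a standard set, and Transfer says that standard objects satisfy the same internal statements in the standard and in the nonstandard universe. They are typically used together: one takes the standard part of a nonstandard object and then applies Transfer to it. This combination is the difficult one for computational interpretations. The functional interpretation of van den Berg, Briseid and Safarik covers Idealization~\cite{BBS12} and, with bar recursion, external countable choice, but it handles Transfer only with numerical parameters~\cite{BBS17}.

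Dinis and Miquey~\cite{DM23} proposed to compute with the ultrapower itself. A memory cell holds the index of the current slice, and an instruction $\pr{set}$ increases it. With this they give a realizer of Idealization for a binary relation on $\N$ without parameters, and a realizer of a nonstandard form of LLPO. They leave three problems open. Their quotient by the ultrafilter is not compositional, and its \Los\ theorem does not cover second-order quantifiers \cite[\S7]{DM23}. Standardization is obtained only for restricted classes of formulas \cite[\S7.1]{DM23}. Finally, they were unable to make the quotient compatible with the orthogonality relation of classical realizability \cite[\S8.3]{DM23}.

We take the ultrapower of the whole machine: terms, stacks and pole. The arguments of a realizer may then be nonstandard terms, while the realizers of theorems remain ordinary programs. Adequacy and \Los' theorem hold in full (Theorems~\ref{r:adequacy} and~\ref{r:los}). What remains is to choose the truth values of ``$x$ is standard'', and we study two choices.

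The \emph{strict} reading is the classical counterpart of the one in~\cite{DM23}. For every pole, a version of their realizer with a local, backtracking cell realizes Idealization for all internal formulas with arbitrary parameters (Theorem~\ref{r:ideal}). Bar recursion realizes Standardization for all formulas (Theorem~\ref{r:stand}). Transfer, however, cannot be realized (Theorem~\ref{r:notransfer}).

In the \emph{cooperative} reading, standardness is witnessed by a coroutine. Our main result, Theorem~\ref{r:main}, is that for coherent continuous poles, such as those defined by termination, \emph{the sentences realized by programs are exactly the sentences true in the ultrapower}. Thus Nelson's three principles hold together, and no further sentence can be added consistently. For internal sentences this is a theorem of Krivine~\cite{Kri16}, whose strategy we extend. We also explain why control operators are needed, and show that ZFC does not prove the theorem without a hypothesis on the pole.

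\subsection*{Outline}
Sections~\ref{s:ultra} and~\ref{s:krivine} recall ultrapowers and classical realizability. The interpretation is defined in Section~\ref{s:model}. Section~\ref{s:strict} treats the strict reading, and Section~\ref{s:coop} proves the main theorem. The negative results are in Section~\ref{s:limits}, and Section~\ref{s:related} discusses related work and remaining questions.

\section{The ultrapower and its theory}\label{s:ultra}

We work in ZFC. Fix a set $\Sl$ of \emph{slices} and a countably incomplete ultrafilter $\U$ on it, for instance a free ultrafilter on $\N$. For a set $E$ we put $\up E\defeq E^{\Sl}/\U$ and write $[e_\s]$ for the class of a family. We identify $E$ with the classes of constant families, which are called \emph{standard}. Operations extend slice by slice, and a relation holds when it holds in almost all slices. A family of subsets $G_\s\subseteq E$ defines the \emph{internal} set $[G_\s]$ of those $[e_\s]$ with $e_\s\in G_\s$ for almost all $\s$. We use the following classical facts \cite[\S\S4.1, 4.4, 6.1]{CK90}.
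\begin{enumerate}
\item[(U1)] A set defined by a first-order condition from internal sets and relations is internal. A nonempty bounded internal subset of $\up\N$ has a greatest element.
\item[(U2)] An internal subset of $\up\N$ that contains $\N$ contains an interval $[0,N]$ with $N$ nonstandard.
\item[(U3)] A decreasing sequence of nonempty internal sets has nonempty intersection.
\end{enumerate}

Expressions $e$ are built from number variables and primitive recursive function symbols. The formulas of the language $\Lang$ are
\[
A,B::=\bot\mid e=e'\mid X(e)\mid \st(e)\mid\St(X)\mid A\to B\mid\forall x.A\mid\forall X.A .
\]
The other connectives are defined classically. In particular $\top\defeq\neg\bot$ and $\exists\xi.A\defeq\neg\forall\xi.\neg A$, where $\xi$ is a variable of either sort. We read $e\le e'$ as an equation, using truncated subtraction. We put $\fas x.A\defeq\forall x.(\st(x)\to A)$ and $\fas X.A\defeq\forall X.(\St(X)\to A)$, and define $\exs$ dually. A formula is \emph{internal} if neither $\st$ nor $\St$ occurs in it.

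Let $\M=(\N,\Pow(\N))$, and let $\M^*=(\up\N,\up{\Pow(\N)})$ with $\st$ and $\St$ interpreted by the standard elements. The universal closures of the following formulas are true in $\M^*$, for $A$ internal and $B$ arbitrary:
\begin{gather*}
\fas n.\exists\xi.\fas y.\big(y\le n\to A(\xi,y)\big)\to\exists\xi.\fas y.A(\xi,y),\tag{I}\\
\exs Y.\fas x.\big(B(x)\leftrightarrow Y(x)\big),\tag{S}\\
\fas\vec\zeta.\big(\fas\xi.A(\xi,\vec\zeta)\to\forall\xi.A(\xi,\vec\zeta)\big).\tag{T}
\end{gather*}
In (I) and (S) there may be further parameters of both sorts, standard or not. In (T) all free variables are displayed, and they may be of both sorts. There are also ultrafilters for which the ultrapower is $(2^{\aleph_0})^+$-saturated \cite[\S6.1]{CK90}. For these, $\M^*$ satisfies Idealization over standard sets, where $Z_y$ denotes the $y$-th column of $Z$:
\[
\fas Z.\fas n.\exists\xi.\forall y.\big(y\le n\to A(\xi,Z_y)\big)\to\exists\xi.\fas Y.A(\xi,Y).\tag{I$_2$}
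\]

\section{Classical realizability in brief}\label{s:krivine}

\subsection{The machine}
We use Krivine's machine~\cite{Kri09} with Miquel's primitive numerals~\cite{Miq11}:
\[
t,u::=x\mid\lambda x.t\mid t\,u\mid\bar n\mid\pr s\mid\pr{rec}\mid\pr{cc}\mid\pr k_\pi\mid\kappa,
\qquad\qquad \pi::=\diamond\mid t\cdot\pi\quad(t\text{ closed}).
\]
Here $\kappa$ ranges over a possibly empty set of extra instructions. We write $\Lambda$ for the set of closed terms and $\Pi$ for the set of stacks. A \emph{program} is a closed term with no $\pr k_\pi$ and no extra instruction. Evaluation is the preorder on processes $t\star\pi$ generated by the rules for the extra instructions and by
\[
\begin{array}{r@{\;\succ\;}l@{\qquad}r@{\;\succ\;}l}
t\,u\star\pi & t\star u\cdot\pi & \lambda x.t\star u\cdot\pi & t[u/x]\star\pi\\
\pr{cc}\star t\cdot\pi & t\star\pr k_\pi\cdot\pi & \pr k_\pi\star t\cdot\pi' & t\star\pi\\
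\pr s\star\bar n\cdot t\cdot\pi & t\star\overline{n+1}\cdot\pi & \pr{rec}\star t\cdot u\cdot\bar0\cdot\pi & t\star\pi
\end{array}
\]
\[
\pr{rec}\star t\cdot u\cdot\overline{n+1}\cdot\pi\succ u\star\bar n\cdot(\pr{rec}\,t\,u\,\bar n)\cdot\pi .
\]
We write $t\succ u$ if $t\star\pi\succ u\star\pi$ for all $\pi$. We say that $w$ \emph{sends $n$ to $z$} if $w\star\bar n\cdot\pi\succ z\star\pi$ for all $\pi$.

Let $I\defeq\lambda x.x$. With $\pr s$ and $\pr{rec}$ one writes a program $\pr{le}$ such that $\pr{le}\,\bar m\,\bar n\,t\,u\succ t$ if $m\le n$, and $\pr{le}\,\bar m\,\bar n\,t\,u\succ u$ otherwise. Likewise each expression $e(x_1,\dots,x_r)$ has a program with $\pr{ev}_e\,\bar n_1\dots\bar n_r\,t\star\pi\succ t\star\overline{e(\vec n)}\cdot\pi$. A recursive definition $f\defeq F(f)$ stands for $f=(\lambda z.F(z\,z))(\lambda z.F(z\,z))$, so that $f\succ F(f)$.

\subsection{Interpretation of internal formulas}
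A \emph{pole} is a set $\pole$ of processes such that $p\succ p'$ and $p'\in\pole$ imply $p\in\pole$. For $G\subseteq\Pi$ let $G^\perp\defeq\{t:\forall\pi\in G.\ t\star\pi\in\pole\}$. We write
\[
t\perp u_1,\dots,u_r\qquad\text{if } t\star u_1\cdot\ldots\cdot u_r\cdot\pi\in\pole\text{ for every stack }\pi .
\]
The falsity values of a true and of a false Leibniz equality are
\[
E_1\defeq\{u\cdot\pi:u\star\pi\in\pole\},\qquad E_0\defeq\{u\cdot\pi:u\in\Lambda,\ \pi\in\Pi\}.
\]

\begin{defi}\label{d:base}
A valuation $\rho$ maps number variables to $\N$ and set variables to \emph{predicates}, that is, elements of $\mathbb P\defeq\Pow(\Pi)^\N$. The falsity value $\|A\|_\rho$ and the truth value $|A|_\rho\defeq\|A\|_\rho^\perp$ of an internal formula are given by
\begin{align*}
\|\bot\|_\rho&\defeq\Pi, & \|e=e'\|_\rho&\defeq E_1\text{ if }\llbracket e\rrbracket_\rho=\llbracket e'\rrbracket_\rho,\ E_0\text{ otherwise},\\
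\|X(e)\|_\rho&\defeq\rho(X)(\llbracket e\rrbracket_\rho), & \|A\to B\|_\rho&\defeq\{u\cdot\pi:u\in|A|_\rho,\ \pi\in\|B\|_\rho\},\\
\|\forall X.A\|_\rho&\defeq\textstyle\bigcup_{P\in\mathbb P}\|A\|_{\rho,X\mapsto P}, & \|\forall x.A\|_\rho&\defeq\{\bar n\cdot\pi:n\in\N,\ \pi\in\|A\|_{\rho,x\mapsto n}\}.
\end{align*}
We call this the \emph{base} interpretation.
\end{defi}

We usually write parameters inside formulas, and $t\Vdash A$ for $t\in|A|$. Number quantifiers receive numerals by value, like the quantifier $\forall^{\{\N\}}$ of~\cite{DM23}. Truth values contain $|\bot|$ and are closed under anti-evaluation. If $t\perp u_1,\dots,u_r$, then $t\,u_1\dots u_r\Vdash\bot$. Every theorem of classical second-order arithmetic is realized by a program \cite{Kri09,Miq11}. The pole is \emph{coherent} if no program realizes $\bot$.

\subsection{Continuous poles and bar recursion}
The material of this subsection is from Krivine~\cite{Kri16}, who builds on \cite{BBC98,BO05}. We include the proofs because we shall reuse them in the ultrapower.

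\begin{defi}\label{d:cont}
The pole is \emph{continuous} if the following holds for every term $k$ and every sequence of terms $(z_m)_{m\in\N}$. If $k\perp w$ for all $w$ that send each $m\in\N$ to $z_m$, then there is $N\in\N$ such that $k\perp w$ for all $w$ that send each $m<N$ to $z_m$.
\end{defi}

\begin{exa}[Termination poles]\label{ex:stop}
Take as extra instructions an inert constant $\pr{stop}$ and, by an induction of length $\omega_1$, a constant $\tau$ for each sequence $(z_m)$ of closed terms, with the rule $\tau\star\bar m\cdot\pi\succ z_m\star\pi$. We call $\tau$ the \emph{table} of the sequence. For $R\subseteq\N$, let $\pole_R$ be the set of processes that evaluate to some $\pr{stop}\star\bar r\cdot\pi$ with $r\in R$. This pole is coherent, since a program run on $\diamond$ never meets $\pr{stop}$.

It is also continuous. Let $k$ and $(z_m)$ be as in Definition~\ref{d:cont}, and let $\tau$ be the table of $(z_m)$. Then $k\star\tau\cdot\diamond$ reaches some $\pr{stop}\star\bar r\cdot\pi'$ with $r\in R$ in finitely many steps, so $\tau$ is consulted only below some $N$. Let $w$ send each $m<N$ to $z_m$, and let $\pi$ be any stack. Replacing the descendants of the displayed $\tau$ and $\diamond$ by $w$ and $\pi$ gives an evaluation of $k\star w\cdot\pi$ with the same result $r$.
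\end{exa}

Define
\begin{align*}
\pr{ext}&\defeq\lambda wnzm.\,\pr{le}\,n\,m\,z\,(w\,m),\\
\pr{bar}&\defeq\lambda hknw.\,k\,\Big(\pr{ext}\,w\,n\,\big(h\,n\,(\lambda z.\,\pr s\,n\,(\lambda n'.\,\pr{bar}\,h\,k\,n'\,(\pr{ext}\,w\,n\,z)))\big)\Big).
\end{align*}
The term $\pr{ext}\,w\,\bar n\,z$ behaves like $w$ below $n$ and sends every $m\ge n$ to $z$.

\begin{lem}\label{r:bar}
Let the pole be continuous, and let $Z_n\supseteq|\bot|$, for $n\in\N$, be sets of terms. Assume that
\begin{enumerate}
\item[(a)] $h\perp\bar n,c$ whenever $n\in\N$ and $c\perp z$ for all $z\in Z_n$;
\item[(b)] $k\perp w$ whenever $w$ sends each $n\in\N$ to an element of $Z_n$.
\end{enumerate}
Then $\pr{bar}\,h\,k\,\bar0\,I\Vdash\bot$.
\end{lem}
\begin{proof}
Suppose not. We construct $z_n\in Z_n$ such that, with $w_0\defeq I$ and $w_{n+1}\defeq\pr{ext}\,w_n\,\bar n\,z_n$, no term $b_n\defeq\pr{bar}\,h\,k\,\bar n\,w_n$ realizes $\bot$.

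Assume $z_0,\dots,z_{n-1}$ given and $b_n\nVdash\bot$. We have $b_n\succ k\,v_n$, where $v_n=\pr{ext}\,w_n\,\bar n\,(h\,\bar n\,c_n)$ and
\[
c_n\star z\cdot\pi\succ\pr{bar}\,h\,k\,\overline{n+1}\,(\pr{ext}\,w_n\,\bar n\,z)\star\pi .
\]
Hence $k\not\perp v_n$. The term $v_n$ sends $m<n$ to $z_m$ and $m\ge n$ to $h\,\bar n\,c_n$. By (b), $h\,\bar n\,c_n\nVdash\bot$. By (a), there is $z_n\in Z_n$ with $c_n\not\perp z_n$, and so $b_{n+1}\nVdash\bot$.

By (b), continuity applies to $k$ and $(z_m)$. It gives $N$ with $k\perp v_N$, a contradiction.
\end{proof}

\section{Realizability in the ultrapower}\label{s:model}

\subsection{The interpretation}
Fix any pole, and consider $\up\Lambda$, $\up\Pi$ and $\up\pole$. All constructions on terms and stacks, including substitution into an ordinary open term, are performed slice by slice. Every $\nu\in\up\N$ has a numeral $\bar\nu\in\up\Lambda$. The evaluation rules and the specifications of $\pr{le}$ and $\pr{ev}_e$ remain valid, and $\up\pole$ is closed under anti-evaluation. We use $\succ$ and $\perp$ for the ultrapower as well. Programs are the same as before, so they are standard.

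\begin{defi}
A \emph{reading} is a pair $(F_0,F_1)$ of subsets of $\Pi$, together with a program in $F_1^\perp$ and a program $q$ such that $q\perp u$ for all $u\in F_0^\perp$.
\end{defi}

A reading turns truth in $\M^*$ into a falsity value. To express this, we use an auxiliary language $\Lang^+$ with a third sort of variables $a,b,\dots$, called \emph{names}:
\[
A,B::=\bot\mid e=e'\mid X(e)\mid\langle\varphi\rangle\mid A\to B\mid\forall x.A\mid\forall X.A\mid\forall a.A .
\]
Here $\varphi$ is any formula of $\Lang$ written with names in place of set variables. The formula $\langle\varphi\rangle$ is atomic, and has the same free variables as $\varphi$. We regard $\Lang$ as a part of $\Lang^+$ by putting
\[
X\approx a\defeq\forall x.\big(X(x)\leftrightarrow\langle a(x)\rangle\big),\qquad
\st(e)\defeq\langle\st(e)\rangle,\qquad
\St(X)\defeq\exists a.\big(\langle\St(a)\rangle\land X\approx a\big).
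\]

\begin{defi}\label{d:model}
A valuation now maps number variables to $\up\N$, set variables to $\up{\mathbb P}$ and names to $\up{\Pow(\N)}$. An element of $\up{\mathbb P}$ is viewed as a function from $\up\N$ to the internal subsets of $\up\Pi$. The values $\|A\|^*_\rho\subseteq\up\Pi$ and $|A|^*_\rho\defeq(\|A\|^*_\rho)^\perp$ are defined by the clauses of Definition~\ref{d:base}, with $\N,\Pi,\mathbb P,E_i$ replaced by their ultrapowers, and by
\[
\|\langle\varphi\rangle\|^*_\rho\defeq\begin{cases}\up{F_1}&\text{if }\M^*\vDash\varphi[\rho],\\ \up{F_0}&\text{otherwise,}\end{cases}
\qquad\qquad
\|\forall a.A\|^*_\rho\defeq\bigcup_{\alpha\in\up{\Pow(\N)}}\|A\|^*_{\rho,a\mapsto\alpha}.
\]
We write $t\Vdash^*A$ for $t\in|A|^*$. The base interpretation is extended to the internal formulas of $\Lang^+$ by the same two clauses without stars.
\end{defi}

The values of external formulas need not be internal sets.

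\subsection{Adequacy and \Los' theorem}
By a \emph{derivation} we mean one in classical many-sorted natural deduction for $\Lang^+$, with equality on numbers. Set and name quantifiers are instantiated by variables. Comprehension and induction are treated as axioms.

\begin{thm}[Adequacy]\label{r:adequacy}
From a derivation of a sentence $A$ from sentences $H_1,\dots,H_r$ one computes a program $t$ such that $t\,u_1\dots u_r\Vdash^*A$ whenever $u_i\Vdash^*H_i$ for all $i$. The program does not depend on $\U$, on the pole or on the reading.
\end{thm}
\begin{proof}
To a derivation with open hypotheses $H_i$ and free number variables $\vec x$ we assign a term in variables $\vec h,\vec x$. The claim is that it belongs to $|A|^*_\rho$ once each $h_i$ is replaced by an element of $|H_i|^*_\rho$ and each $x$ by the numeral of $\rho(x)$.

Hypotheses, the two rules for implication and Peirce's law are given $h_i$, abstraction, application and $\pr{cc}$. The usual verification~\cite{Kri09} uses only the evaluation rules and the closure of the pole, so it applies to arbitrary subsets of $\up\Pi$. The rules for $\forall X$ and $\forall a$ leave the term unchanged, since their falsity values are unions. So does \emph{ex falso}, since $\|\bot\|^*=\up\Pi$.

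The introduction of $\forall x$ gives $\lambda x.t$, and its elimination at $e$ gives $\pr{ev}_e\,\vec x\,t$. Both are correct by anti-evaluation. Reflexivity is given $I$. Finally, let $t\Vdash^*e=e'$, $u\Vdash^*B(e)$ and $\pi\in\|B(e')\|^*$. If $e$ and $e'$ have the same value, then $u\star\pi\in\up\pole$ and $u\cdot\pi\in\up{E_1}$. Otherwise we use $u\cdot\pi\in\up{E_0}$. In both cases $t\,u\star\pi\in\up\pole$.

Any number variable still free at the end is given the value $0$.
\end{proof}

\begin{thm}[\Los' theorem]\label{r:los}
Let $A$ be an internal formula of $\Lang^+$, and let the valuation $\rho$ be represented by base valuations $\rho_\s$. Then
\[
\|A\|^*_\rho=\big[\,\|A\|_{\rho_\s}\big]\qquad\text{and}\qquad|A|^*_\rho=\big[\,|A|_{\rho_\s}\big].
\]
In particular, a program realizes an internal sentence in the ultrapower if and only if it does so in the base.
\end{thm}
\begin{proof}
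We first check that $[G_\s]^\perp=[G_\s^\perp]$ for $G_\s\subseteq\Pi$. The inclusion $\supseteq$ is clear. If $[t_\s]\notin[G_\s^\perp]$, then for almost all $\s$ we can choose $\pi_\s\in G_\s$ with $t_\s\star\pi_\s\notin\pole$. The stack $[\pi_\s]$ shows that $[t_\s]\notin[G_\s]^\perp$.

The second equality therefore follows from the first, which we prove by induction on $A$. For $\langle\varphi\rangle$ it is the usual theorem of \Los. The other atomic cases hold by definition. The cases $A\to B$ and $\forall x.A$ follow from the induction hypothesis, because stacks are built slice by slice. For $\forall X.A$, a stack $[\pi_\s]$ belongs to the right-hand side exactly when for almost all $\s$ there is $P_\s\in\mathbb P$ with $\pi_\s\in\|A\|_{\rho_\s,X\mapsto P_\s}$. By choice and the induction hypothesis, this means that it belongs to $\|A\|^*_{\rho,X\mapsto P}$ for some $P\in\up{\mathbb P}$. The case $\forall a.A$ is the same.
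\end{proof}

Hence the axioms of second-order arithmetic, with induction and comprehension for internal formulas, are realized by their usual programs.

\begin{rem}
The obstruction to compositionality in \cite[\S7.2]{DM23} is a formula that has a realizer in each slice, but no single realizer for almost all slices. Here the family of those realizers is itself a term. When $\Sl=\N$, the instruction $\pr{get}$ of that paper corresponds to the nonstandard numeral $[\bar\s]$.
\end{rem}

\subsection{Names and predicates}
We need two lemmas to pass between names and predicates. They hold for every reading.

\begin{lem}\label{r:name}
A fixed program realizes $\forall a.\exists X.\,X\approx a$ in the ultrapower.
\end{lem}
\begin{proof}
Given $\alpha\in\up{\Pow(\N)}$, let $P\in\up{\mathbb P}$ take the value $\up{F_1}$ on $\alpha$ and $\up{F_0}$ elsewhere. Then $P(\nu)$ and $\langle\alpha(\nu)\rangle$ have the same falsity value. If $r$ is the program given by the derivation of $C\leftrightarrow C$, then $\lambda k.k\,(\lambda x.r)$ is a realizer.
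\end{proof}

\begin{lem}\label{r:dec}
There is a program $\pr{dec}$, depending only on the two programs of the reading, with the following property. Let $B(x)$ be a formula with parameters. Suppose that $k\perp w$ whenever, for some $\alpha\subseteq\N$, the term $w$ sends each $n\in\N$ to a realizer of $B(n)\leftrightarrow\langle\alpha(n)\rangle$. Then $\pr{dec}\perp k$.

This holds in the ultrapower for every pole. It holds in the base, for internal $B$, if the pole is continuous.
\end{lem}
\begin{proof}
The ultrapower always satisfies Definition~\ref{d:cont}, with $m$ and $N$ ranging over standard numbers. Indeed, the sets
\[
W_N\defeq\{w\in\up\Lambda:k\not\perp w\text{ and $w$ sends each $m<N$ to $z_m$}\}\qquad(N\in\N)
\]
are internal and decreasing. If their intersection is empty, one of them is empty by (U3). The proof of Lemma~\ref{r:bar} uses only continuity, the evaluation rules and the closure of the pole. So that lemma is available in both situations.

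Let $Z_n$ be the union of the truth values of $B(n)\leftrightarrow\langle\top\rangle$ and $B(n)\leftrightarrow\langle\bot\rangle$. The reading provides programs that realize $\langle\top\rangle$ and $\neg\langle\bot\rangle$. From these two formulas, propositional logic derives
\[
\neg\big(C\leftrightarrow\langle\top\rangle\big)\to\neg\big(C\leftrightarrow\langle\bot\rangle\big)\to\bot .
\]
This gives a realizer $d$ that does not depend on $C$. Then $h\defeq\lambda nc.\,d\,c\,c$ satisfies condition (a) of Lemma~\ref{r:bar}. For (b), if $w$ sends each $n$ to $z_n\in Z_n$, take for $\alpha$ the set of $n$ such that $z_n$ realizes $B(n)\leftrightarrow\langle\top\rangle$. We put $\pr{dec}\defeq\lambda k.\,\pr{bar}\,h\,k\,\bar0\,I$.
\end{proof}

\section{Nonstandard principles in the strict reading}\label{s:strict}

In this section the pole is arbitrary. The \emph{strict} reading is $(E_0,E_1)$, with the programs $I$ and $\lambda z.z\,I$. As in~\cite{DM23}, realizing $\fas x.A$ then amounts to being correct on standard numerals.

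\begin{lem}\label{r:strict}
In the strict reading:
\begin{enumerate}
\item If $u\Vdash^*\fas x.A(x)$, $n\in\N$ and $\pi\in\|A(n)\|^*$, then $u\star\bar n\cdot I\cdot\pi\in\up\pole$.
\item If $t[\bar n/x]\Vdash^*A(n)$ for all $n\in\N$, then $\lambda xd.\,d\,t\Vdash^*\fas x.A(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
The first part holds because $I\Vdash^*\st(n)$. For the second, let $\nu\in\up\N$ and $\pi\in\|A(\nu)\|^*$. The stack $t[\bar\nu/x]\cdot\pi$ belongs to $\up{E_1}$ if $\nu$ is standard, and to $\up{E_0}$ in any case. So it belongs to $\|\st(\nu)\|^*$, and we conclude by anti-evaluation.
\end{proof}

\subsection{Idealization}
A parameter of $A$ may depend on the slice, so we cannot satisfy Idealization by changing the slice. We give each use of the principle its own cell instead:
\[
\pr{cell}\defeq\lambda kn.\,k\,n\,\big(\lambda mt.\,\pr{le}\,m\,n\,t\,(\pr{cell}\,k\,m)\big).
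\]
The body $k$ receives the content $n$ of the cell and an operation that raises it. If the requested value $m$ is at most $n$, the computation continues. Otherwise the body is restarted with content $m$.

Call $\sigma\in\up\Lambda$ a \emph{setter for} $\nu\in\up\N$ if, for every standard $m$ and every $t$, we have $\sigma\,\bar m\,t\succ t$ when $m\le\nu$, and $\sigma\,\bar m\,t\Vdash^*\bot$ when $m>\nu$.

\begin{lem}\label{r:cell}
Let $N$ be nonstandard. If $k\,\bar\nu\,\sigma\Vdash^*\bot$ for every $\nu\le N$ and every setter $\sigma$ for $\nu$, then $\pr{cell}\,k\,\bar0\Vdash^*\bot$.
\end{lem}
\begin{proof}
The set $G\defeq\{\nu\le N:\pr{cell}\,k\,\bar\nu\nVdash^*\bot\}$ is internal and bounded. Suppose it is nonempty, and let $\nu$ be its greatest element. Every standard $m>\nu$ is below $N$ and outside $G$. So $\sigma\defeq\lambda mt.\,\pr{le}\,m\,\bar\nu\,t\,(\pr{cell}\,k\,m)$ is a setter for $\nu$. Since $\pr{cell}\,k\,\bar\nu\succ k\,\bar\nu\,\sigma$, we get $\nu\notin G$, a contradiction.
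\end{proof}

With $\mathit{get}$ and $\mathit{set}$ as ordinary variables, define
\[
\pr{ideal}\defeq\lambda uk.\,\pr{cell}\,\Big(\lambda\mathit{get}\,\mathit{set}.\ u\,\mathit{get}\,I\,\big(\lambda xp.\,k\,x\,(\lambda yd.\,d\,(\mathit{set}\,y\,(p\,y\,I\,I)))\big)\Big)\,\bar0 .
\]

\begin{thm}[Idealization]\label{r:ideal}
In the strict reading, for every internal formula $A(x,y)$ with arbitrary parameters in $\up\N$ and $\up{\mathbb P}$,
\[
\pr{ideal}\Vdash^*\fas n.\exists x.\fas y.\big(y\le n\to A(x,y)\big)\to\exists x.\fas y.A(x,y).
\]
The same holds with $\exists X$ in place of $\exists x$, after erasing $x$ from the program.
\end{thm}
\begin{proof}
Let $u$ realize the premise and let $k\Vdash^*\forall x.\neg\fas y.A(x,y)$. We must show that $\pr{ideal}\perp u,k$. For $\nu,x\in\up\N$ put
\begin{align*}
Q(\nu,x)&\defeq\{p:\ p\,\bar y\,I\,I\Vdash^*A(x,y)\text{ for all }y\le\nu\},\\
K(\nu)&\defeq\{c:\ c\perp\bar x,p\text{ for all }x\in\up\N\text{ and }p\in Q(\nu,x)\},\\
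H&\defeq\{\nu:\ u\perp\bar\nu,I,c\text{ for all }c\in K(\nu)\}.
\end{align*}
By Theorem~\ref{r:los}, the relation $t\Vdash^*A(x,y)$ between $t$, $x$ and $y$ is internal. Hence $H$ is internal.

Let $n$ be standard. Every $y\le n$ is then standard, so by Lemma~\ref{r:strict}(1) every realizer of $\fas y.(y\le n\to A(x,y))$ lies in $Q(n,x)$. Thus every $c\in K(n)$ realizes $\forall x.\neg\fas y.(y\le n\to A(x,y))$. The hypothesis on $u$ gives $n\in H$. By (U2), $H$ contains $[0,N]$ for some nonstandard $N$.

Let $\nu\le N$, let $\sigma$ be a setter for $\nu$, and let $p\in Q(\nu,x)$. For every standard $y$, the term $\sigma\,\bar y\,(p\,\bar y\,I\,I)$ realizes $A(x,y)$: it evaluates to a realizer if $y\le\nu$, and it realizes $\bot$ otherwise. By Lemma~\ref{r:strict}(2),
\[
\lambda yd.\,d\,(\sigma\,y\,(p\,y\,I\,I))\Vdash^*\fas y.A(x,y).
\]
By the hypothesis on $k$, the term $c\defeq\lambda xp.\,k\,x\,(\lambda yd.\,d\,(\sigma\,y\,(p\,y\,I\,I)))$ belongs to $K(\nu)$. Since $\nu\in H$, we obtain $u\,\bar\nu\,I\,c\Vdash^*\bot$. Lemma~\ref{r:cell} now applies to the body of $\pr{ideal}$.

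For $\exists X$, let $x$ range over $\up{\mathbb P}$ and omit $\bar x$ throughout.
\end{proof}

\subsection{Standardization}

\begin{thm}[Standardization]\label{r:stand}
In the strict reading, a single program realizes
\[
\exs Y.\fas x.\big(B(x)\leftrightarrow Y(x)\big)
\]
for every formula $B$ with arbitrary parameters.
\end{thm}
\begin{proof}
Write $C(a)\defeq\fas x.(B(x)\leftrightarrow\langle a(x)\rangle)$. We claim that
\[
\lambda k.\,\pr{dec}\,\big(\lambda w.\,k\,I\,(\lambda xd.\,d\,(w\,x))\big)\Vdash^*\neg\forall a.\big(\langle\St(a)\rangle\to\neg C(a)\big).
\]
Let $k\Vdash^*\forall a.(\langle\St(a)\rangle\to\neg C(a))$. Suppose that $\alpha\subseteq\N$ and that $w$ sends each $n\in\N$ to a realizer of $B(n)\leftrightarrow\langle\alpha(n)\rangle$. Then $I\Vdash^*\langle\St(\alpha)\rangle$, and $\lambda xd.\,d\,(w\,x)\Vdash^*C(\alpha)$ by Lemma~\ref{r:strict}(2). So the argument of $\pr{dec}$ satisfies the hypothesis of Lemma~\ref{r:dec}, which proves the claim.

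We have realized that some name $a$ satisfies $\langle\St(a)\rangle$ and $C(a)$. Lemma~\ref{r:name} gives $Y\approx a$, and then $\St(Y)$ and $\fas x.(B(x)\leftrightarrow Y(x))$ follow by logic. The term attached to this derivation does not depend on $B$.
\end{proof}

Here bar recursion is correct because of saturation, so neither tables nor a hypothesis on the pole are needed. The principle LLPO$^{\st}$ of~\cite{DM23} is classically valid, and is realized by adequacy.

Transfer holds as a rule. Suppose that a program $t$ realizes $\fas x.A$, where $A$ is internal with standard parameters. Then $\lambda x.\,t\,x\,I$ realizes $\forall x.A$ in the base by Theorem~\ref{r:los}, and hence in the ultrapower. To obtain Transfer as an implication we have to change the reading.

\section{Transfer and the theory of the ultrapower}\label{s:coop}

\subsection{Coroutines}
A realizer of a false equation breaks the computation at once when it is used. We now make falsehood show up only after finitely many exchanges of control. Several witnesses can then be run in turn, without knowing which of them is the false one.

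This subsection takes place in the base, with an arbitrary pole. For $G\subseteq\Lambda$ let
\[
\no G\defeq\{t\in\Lambda:t\perp u\text{ for all }u\in G\}.
\]
This operation reverses inclusions, so $\no\no$ is monotone.

\begin{defi}
Let $D_0$ be the least fixed point of $\no\no$, and let $D_1\defeq\no D_0$.
\end{defi}

Thus $D_i=\no D_{1-i}=\no\no D_i$ for $i=0,1$. Informally, an element of $D_i$ is given a continuation, and either reaches the pole or passes a new element of $D_i$ to that continuation. An element of $D_1$ may pass forever, whereas an element of $D_0$ may not.

\begin{lem}\label{r:fix}
If $\no\no G\subseteq G$, then $D_0\subseteq G$. If $G\subseteq\no\no G$, then $G\subseteq D_1$. In particular $D_0\subseteq D_1$.
\end{lem}
\begin{proof}
The first statement is the Knaster--Tarski theorem. If $G\subseteq\no\no G$, then $\no\no\no G\subseteq\no G$. So $D_0\subseteq\no G$, and $G\subseteq\no\no G\subseteq\no D_0=D_1$. The last statement is the case $G=D_0$.
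\end{proof}

We define an idle coroutine, a scheduler for two coroutines and a scheduler for a sequence:
\begin{align*}
\pr{loop}&\defeq\lambda k.\,k\,\pr{loop},\\
\pr{par}&\defeq\lambda uvk.\,u\,\big(\lambda u'.\,v\,(\lambda v'.\,k\,(\pr{par}\,u'\,v'))\big),\\
\pr{all}&\defeq\lambda unk.\,\pr s\,n\,\big(\lambda n'.\,k\,(\pr{par}\,(u\,n)\,(\pr{all}\,u\,n'))\big).
\end{align*}

\begin{lem}\label{r:sched}
\hfill
\begin{enumerate}
\item $\pr{loop}\in D_1$.
\item If $u\in D_i$ and $v\in D_j$, then $\pr{par}\,u\,v\in D_{\min(i,j)}$.
\item If $u\,\bar n\in D_1$ for all $n$, then $\pr{all}\,u\,\bar0\in D_1$. If moreover $u\,\bar m\in D_0$ for some $m$, then $\pr{all}\,u\,\bar0\in D_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\pr{loop}\in\no\no\{\pr{loop}\}$, so Lemma~\ref{r:fix} applies.

(2) Write $G\otimes G'\defeq\{\pr{par}\,u\,v:u\in G,\ v\in G'\}$. We first show that
\begin{equation}\label{eq:par}
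G\otimes G'\subseteq G''\quad\Longrightarrow\quad(\no\no G)\otimes(\no\no G')\subseteq\no\no G''.
\end{equation}
Let $u\in\no\no G$, $v\in\no\no G'$ and $k\in\no G''$. For each $u'\in G$, the term $\lambda v'.\,k\,(\pr{par}\,u'\,v')$ lies in $\no G'$. Hence $\lambda u'.\,v\,(\lambda v'.\,k\,(\pr{par}\,u'\,v'))$ lies in $\no G$, and so $\pr{par}\,u\,v\perp k$. This proves \eqref{eq:par}.

Taking $G=G'=D_1$ and $G''=D_1\otimes D_1$ gives $G''\subseteq\no\no G''$. Hence $D_1\otimes D_1\subseteq D_1$. Next let $G\defeq\{u:\{u\}\otimes D_1\subseteq D_0\}$. By \eqref{eq:par}, $(\no\no G)\otimes D_1\subseteq D_0$, that is, $\no\no G\subseteq G$. Hence $D_0\otimes D_1\subseteq D_0$. The inclusion $D_1\otimes D_0\subseteq D_0$ is proved in the same way, and the last case follows from $D_0\subseteq D_1$.

(3) Put $t_n\defeq\pr{all}\,u\,\bar n$ and $r_n\defeq\pr{par}\,(u\,\bar n)\,t_{n+1}$. Since $t_n\star k\cdot\pi\succ k\star r_n\cdot\pi$, we have $t_n\in\no\no G$ for every set $G$ that contains $r_n$.

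Let $G$ be the least set that contains $D_1$ and all the $t_n$ and satisfies $G\otimes G\subseteq G$. It contains every $r_n$, so $\no\no G$ contains every $t_n$. The set $\no\no G$ also contains $\no\no D_1=D_1$, and it is closed under $\otimes$ by \eqref{eq:par}. By minimality $G\subseteq\no\no G$. Therefore every $t_n$ is in $D_1$.

If $u\,\bar m\in D_0$, then $r_m\in D_0$ by (2), and so $t_m\in\no\no D_0=D_0$. In the same way $t_{n+1}\in D_0$ implies $r_n\in D_0$ and $t_n\in D_0$. Descending from $m$, we reach $t_0\in D_0$.
\end{proof}

\subsection{The cooperative reading}
The \emph{cooperative} reading is
\[
F_i\defeq\{k\cdot\pi:k\in D_{1-i},\ \pi\in\Pi\},
\]
with the programs $\pr{loop}$ and $\lambda z.z\,\pr{loop}$. We have $F_i^\perp=D_i$. So $|\langle\varphi\rangle|^*=\up{D_i}$, where $i\in\{0,1\}$ is the truth value of $\varphi$ in $\M^*$.

\begin{prop}\label{r:axioms}
In the cooperative reading, the universal closures of the following formulas are realized in the ultrapower. Here $\varphi$ and $\psi$ may be external. The programs are computed from the formulas, and do not depend on $\U$ or on the pole.
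\begin{enumerate}
\item $\langle\varphi\rangle$, if the universal closure of $\varphi$ is true in $\M^*$.
\item $\neg\langle\bot\rangle$.
\item $\langle\varphi\to\psi\rangle\leftrightarrow(\langle\varphi\rangle\to\langle\psi\rangle)$.
\item $\langle\forall a.\varphi\rangle\leftrightarrow\forall a.\langle\varphi\rangle$.
\item $\langle\forall x.\varphi\rangle\leftrightarrow\forall x.\langle\varphi\rangle$.
\item $\langle e=e'\rangle\leftrightarrow e=e'$.
\item $\forall X.\exists a.\,X\approx a$, if the pole is continuous.
\end{enumerate}
\end{prop}
\begin{proof}
By adequacy, we may realize the two directions of an equivalence separately. Except in (6), the programs ignore the numerals supplied for the free variables. Lemma~\ref{r:sched} holds in every slice. It therefore holds for $\up{D_0}$ and $\up{D_1}$, with $n$ and $m$ ranging over $\up\N$.

(1) and (2) are realized by $\pr{loop}$ and $\lambda z.z\,\pr{loop}$.

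(3) Let $i$, $j$ and $l$ be the truth values of $\varphi$, $\psi$ and $\varphi\to\psi$, so that $1-l=\min(i,1-j)$. From left to right we use $\lambda fuk.\,f\,(\pr{par}\,u\,k)$. Indeed, let $f\in\up{D_l}$, $u\in\up{D_i}$ and $k\in\up{D_{1-j}}$. Then $\pr{par}\,u\,k\in\up{D_{1-l}}$, and so $f\perp\pr{par}\,u\,k$.

From right to left we use $\lambda gk.\,g\,k\,k$. Indeed, any $k\in\up{D_{1-l}}$ lies in both $\up{D_i}$ and $\up{D_{1-j}}$. So $k\cdot k\cdot\pi\in\|\langle\varphi\rangle\to\langle\psi\rangle\|^*$ for all $\pi$.

(4) The two sides have the same truth value, because $\up{D_0}\subseteq\up{D_1}$.

(5) From left to right, $\lambda ux.u$ works for the same reason. From right to left we use $\lambda u.\,\pr{all}\,u\,\bar0$. If $u\Vdash^*\forall x.\langle\varphi\rangle$, then $u\,\bar\nu\in\up{D_1}$ for all $\nu\in\up\N$. If $\forall x.\varphi$ is false, then also $u\,\bar\mu\in\up{D_0}$ for some $\mu\in\up\N$. These two conditions on $u$ are internal, even when $\varphi$ is not. So Lemma~\ref{r:sched}(3) applies.

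(6) In each direction, the program evaluates $e$ and $e'$ and compares the results. If they are equal, it continues with $\lambda z.I$ from left to right, and with $\lambda z.\pr{loop}$ from right to left. If they differ, it continues with $\lambda z.z\,\pr{loop}$. This is correct because any realizer $z$ of either side then satisfies $z\perp\pr{loop}$.

(7) This sentence is internal, so by Theorem~\ref{r:los} it is enough to realize it in the base. Let $P\in\mathbb P$ and $k\Vdash\forall a.\neg(P\approx a)$. A term $w$ that sends each $n$ to a realizer of $P(n)\leftrightarrow\langle\alpha(n)\rangle$ realizes $P\approx\alpha$, so $k\perp w$. By Lemma~\ref{r:dec}, $\pr{dec}\perp k$. Thus $\pr{dec}$ is a realizer.
\end{proof}

\subsection{A realizer for every true sentence}

\begin{thm}[Main theorem]\label{r:main}
From each sentence $A$ of $\Lang$, internal or external, one can compute a program $t_A$ with the following property. For every countably incomplete ultrafilter $\U$ and every continuous pole, in the cooperative reading,
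\[
\M^*\vDash A\quad\Longrightarrow\quad t_A\Vdash^*A .
\]
If the pole is also coherent, then $A$ is realized by a program if and only if $\M^*\vDash A$. For sentences without set variables, continuity is not needed.
\end{thm}
\begin{proof}
Attach a name $a_X$ to each set variable $X$. For a formula $B$ of $\Lang$, let $B^\circ$ be the result of replacing each $X$ by $a_X$. Let $\Gamma_B$ consist of the formulas $X\approx a_X$, for $X$ free in $B$. Using the sentences of Proposition~\ref{r:axioms} and Lemma~\ref{r:name} as axioms, we construct by induction on $B$ a derivation of
\[
\Gamma_B\vdash B\leftrightarrow\langle B^\circ\rangle .
\]

\emph{Atomic formulas other than $\St(X)$.} For $\bot$ use (2), and for equations use (6). For $X(e)$, instantiate $X\approx a_X$ at $e$. For $\st(e)$, the two sides are the same formula.

\emph{The formula $\St(X)$.} If $\langle\St(a_X)\rangle$ holds, then $a_X$ witnesses $\St(X)$. Conversely, assume $\langle\St(b)\rangle$ and $X\approx b$. Together with $X\approx a_X$, this gives $\forall x.(\langle b(x)\rangle\leftrightarrow\langle a_X(x)\rangle)$. By (2), (3) and (5), we get $\langle\forall x.(b(x)\leftrightarrow a_X(x))\rangle$. The formula
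\[
\forall x.\big(b(x)\leftrightarrow a_X(x)\big)\to\St(b)\to\St(a_X)
\]
is valid in every $\M^*$. So (1) and (3) give $\langle\St(a_X)\rangle$.

\emph{Implications and number quantifiers.} Use the induction hypothesis with (3) and (5).

\emph{The formula $\forall X.C$.} Assume $\forall X.C$, and let $a_X$ be arbitrary. Lemma~\ref{r:name} gives $X\approx a_X$, so the induction hypothesis gives $\langle C^\circ\rangle$. Thus $\forall a_X.\langle C^\circ\rangle$, and we conclude by (4). Conversely, assume $\langle\forall a_X.C^\circ\rangle$, and let $X$ be arbitrary. By (7) there is $a_X$ with $X\approx a_X$. By (4) we have $\langle C^\circ\rangle$, and the induction hypothesis gives $C$. This is the only use of (7), and hence of continuity.

For a sentence $A$, we have obtained a derivation of $A$ from $\langle A^\circ\rangle$ and finitely many of the axioms. Let $t_A$ be the program given by Theorem~\ref{r:adequacy}, applied to $\pr{loop}$ and to the realizers of those axioms. If $\M^*\vDash A$, then $\pr{loop}\Vdash^*\langle A^\circ\rangle$, and so $t_A\Vdash^*A$.

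Finally, suppose that $A$ is false in $\M^*$ and is realized by a program $t$. Then the program $t_{\neg A}\,t$ realizes $\bot$ in the ultrapower, and hence in the base by Theorem~\ref{r:los}. So the pole is not coherent.
\end{proof}

\begin{cor}\label{r:ist}
For continuous poles and the cooperative reading, all instances of \textup{(I)}, \textup{(S)} and \textup{(T)} are realized by programs. So are External Induction, Overspill, Underspill, countable saturation and Weak K\H onig's Lemma. If the ultrapower is $(2^{\aleph_0})^+$-saturated, then so is \textup{(I$_2$)}.\qed
\end{cor}

\begin{exa}
Let $\varphi(x)$ be internal with standard parameters, so that $\fas x.\varphi$ and $\forall x.\varphi$ have the same truth value. The proofs of (3) and (5) give
\[
\lambda ux.\,\pr{all}\,(\lambda nk.\,u\,n\,k\,k)\,\bar0\ \Vdash^*\ \fas x.\langle\varphi\rangle\to\forall x.\langle\varphi\rangle .
\]
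So the core of the realizer of Transfer is a scheduler that interleaves all the instances of the hypothesis.
\end{exa}

\begin{rem}[Witness extraction]
The ultrafilter plays no part in execution. Suppose that $\fas x.\exs y.\,f(x,y)=0$ is derived from sentences true in $\M^*$. By Transfer and adequacy we get a program $t$ that realizes $\forall x.\exists y.\,f(x,y)=0$. By Theorem~\ref{r:los} it does so in the base, for every pole $\pole_R$. Fix $n$ and take $R=\{m:f(n,m)=0\}$. Then $k\defeq\lambda yz.\,z\,(\pr{stop}\,y)$ realizes $\forall y.\neg(f(n,y)=0)$. So $t\star\bar n\cdot k\cdot\diamond$, which contains no table, stops on a witness for $n$.
\end{rem}

\section{Limitations}\label{s:limits}

The main theorem departs from~\cite{DM23} in three ways: it uses control, it changes the reading of standardness, and it assumes a continuous pole. We examine them in turn.

\subsection{Control}
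It is known that Transfer has nonconstructive consequences \cite{MP97,AH02}. We recall the argument in the form relevant here. Let $g(p,y)=0$ express that machine $p$ halts within $y$ steps. We reason intuitionistically, with internal induction, (T), and a number $\omega$ above all standard numbers, as provided by (I).

Let $p$ be standard. By bounded search, either $g(p,y)=0$ for some $y\le\omega$, or $g(p,y)\ne0$ for all standard $y$. In the second case $g(p,y)\neq0$ for all $y$, by (T). A second use of (T) gives
\[
\forall p.\big(\exists y.\,g(p,y)=0\ \lor\ \forall y.\,g(p,y)\ne0\big),
\]
which has no Kleene realizer. So an interpretation that is closed under intuitionistic reasoning and validates (I) and (T) cannot satisfy \Los' theorem with respect to Kleene realizability in the slices.

\subsection{The strict reading does not realize Transfer}
Let $f(p,n,y)=0$ express that machine $p$ halts on input $n$ within $y$ steps, and let $A(p,n)\defeq\exists y.\,f(p,n,y)=0$.

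\begin{thm}\label{r:notransfer}
For the pole $\pole_\N$ of Example~\ref{ex:stop} and the strict reading, no program realizes
\[
\fas p.\big(\fas n.A(p,n)\to\forall n.A(p,n)\big).
\]
\end{thm}
\begin{proof}
Suppose that $\theta$ is such a program. Let $\pr{halt}\defeq\pr{stop}\,\bar0$, which realizes $\bot$, and let $\Omega\defeq(\lambda z.z\,z)(\lambda z.z\,z)$. By unbounded search, there is a program $w$ such that $w\,\bar p\,\bar n\Vdash A(p,n)$ whenever $p$ halts on $n$. We use three kinds of tables:
\begin{itemize}
\item $u_p$ has the entries $w\,\bar p\,\bar n$;
\item $u_{p,N,t}$ has the same entries for $n<N$, and the entry $t$ for $n\ge N$;
\item $k_{p,x}$ has the entry $\pr{halt}$ at $y$ if $f(p,x,y)=0$, and $\lambda z.z\,I$ otherwise.
\end{itemize}
Then $k_{p,x}\Vdash\forall y.\neg(f(p,x,y)=0)$, so $k_{p,x}\cdot\diamond\in\|A(p,x)\|$. Put
\[
\Theta(p,u,x)\defeq\theta\star\bar p\cdot I\cdot\big(\lambda nd.\,d\,(u\,n)\big)\cdot\bar x\cdot k_{p,x}\cdot\diamond .
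\]
By Lemma~\ref{r:strict} and Theorem~\ref{r:los}, for all $p\in\N$, $u\in\up\Lambda$ and $x\in\up\N$,
\begin{equation}\label{eq:theta}
u\,\bar n\Vdash^*A(p,n)\text{ for all }n\in\N\quad\Longrightarrow\quad\Theta(p,u,x)\in\up\pole .
\end{equation}

Say that $p$ \emph{queries} $m$ if, for some $x\in\N$, the run of $\Theta(p,u_p,x)$ reaches a process $u_p\star\bar m\cdot\pi$. Runs are deterministic and the tables involved are uniformly computable, so this relation is recursively enumerable. By the recursion theorem, there is a machine $p$ that halts on $n$ if and only if $p$ queries some $m\ge n$. Note that if $u_p$ is replaced by another table, the run is the same, up to this replacement, until it consults an entry at which the two tables differ.

Suppose that the queries of $p$ are bounded, and let $N$ be their least strict upper bound. Then $p$ halts exactly on the inputs $n<N$. The table $u\defeq u_{p,N,\pr{halt}}$ satisfies the premise of \eqref{eq:theta}, so $\Theta(p,u,N)$ reaches $\pr{stop}$. But this run follows that of $\Theta(p,u_p,N)$ throughout. The latter cannot reach $\pr{stop}$, which occurs neither in $\theta$ nor in any entry of $u_p$ or $k_{p,N}$. This is a contradiction.

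So the queries are unbounded, and $p$ halts on every input. For each $N\in\N$, choose $x_N$ such that the run of $\Theta(p,u_p,x_N)$ consults $u_p$ at some $m\ge N$. Then $\Theta(p,u_{p,N,\Omega},x_N)$ diverges, so it is not in $\pole_\N$. Now let $N$ be nonstandard, and form $u_{p,N,\Omega}$ and $x_N$ slice by slice. The premise of \eqref{eq:theta} holds and its conclusion fails, again a contradiction.
\end{proof}

\subsection{The hypothesis on the pole}
Forcing is a special case of classical realizability~\cite{Kri11}. This shows that the main theorem cannot be proved in ZFC for all coherent poles.

\begin{prop}
Assume that every subset of $\N$ is constructible. Then there are a coherent pole and an instance of \textup{(T)} that no program realizes, whatever the reading.
\end{prop}
\begin{proof}
Let $\mathbb B$ be the complete Boolean algebra for adding a Cohen real. Take one inert extra instruction $\kappa_b$ for each $b\in\mathbb B$. For a term, stack or process $\gamma$, let $v(\gamma)$ be the meet of all $b$ such that $\kappa_b$ occurs in $\gamma$. Evaluation creates no new constants, so the processes of value $0$ form a pole.

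For $G\subseteq\Pi$, put $\beta(G)\defeq\neg\bigvee_{\pi\in G}v(\pi)$. Then $t\in G^\perp$ if and only if $v(t)\le\beta(G)$. Programs have value $1$, so every reading satisfies $\beta(F_1)=1$ and $\beta(F_0)=0$. Every element of $\mathbb B$ is the value of a term and is of the form $\beta(G)$. Hence $\beta$ maps implications to Boolean implications and unions to meets, and predicates give all the functions $\N\to\mathbb B$. By induction, $\beta(\|A\|)$ is the Boolean value of the internal formula $A$ in the Cohen extension, with names ranging over the sets of the ground model. So a program realizes an internal sentence if and only if that sentence is forced. In particular the pole is coherent.

Let $C(X)$ be the usual $\Sigma^1_2$ formula expressing that $X$ is constructible. The sentence $\forall X.\forall a.(X\approx a\to C(X))$ is forced. By Theorems~\ref{r:los} and~\ref{r:adequacy}, a program realizes $\fas X.C(X)$. But $\forall X.C(X)$ is not forced. So no program realizes $\fas X.C(X)\to\forall X.C(X)$.
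\end{proof}

\section{Related and future work}\label{s:related}

\subsection{Related work}
From Dinis and Miquey~\cite{DM23} we take the slices, the passing of numbers by value, and the idea of realizing Idealization by raising a cell. We use none of their theorems, for the following reason. Their proof of Idealization reasons by anti-reduction on the truth value of a relation, which, as defined in \cite[\S5.3]{DM23}, is not closed under anti-reduction. For the diagonal $\delta$, the pair $(t;1)$ realizes $1\le\delta$, while $(\pr{set}\,\bar1\,t;0)$ reduces to it and does not. Our local cell avoids this difficulty because it leaves the slice unchanged. Restarting with a better guess is the mechanism of Coquand's games~\cite{Coq95} and of interactive realizability~\cite{AB10}.

Krivine constructed an ultrafilter on the characteristic Boolean algebra of a realizability model by a well-foundedness argument~\cite{Kri14}. He combined it with bar recursion to realize every true sentence of analysis~\cite{Kri16}. Section~\ref{s:coop} follows this plan, with the pair $(D_0,D_1)$ in the role of his ultrafilter. What we add is a direct construction by coroutines, and the observation that after taking the ultrapower of the machine the same programs work for external formulas. One could also construct an ultrapower inside Krivine's model with an ultrafilter on $\N$~\cite{Kri11}. Nonstandard numbers would then be sequences, and internal formulas would have to be translated. Here nonstandard numbers are numerals, and internal sentences keep exactly their usual programs as realizers.

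The interpretations in \cite{BBS12,BBS17,DG18} are syntactic and cover all finite types. They yield conservation results, which we do not claim. Transfer is treated without parameters in~\cite{BS19} and with numerical parameters in~\cite{BBS17}. Corollary~\ref{r:ist} allows standard sets as parameters, including those produced by Standardization. Van Oosten~\cite{vO13} interprets a nonstandard model of first-order arithmetic using a local operator in the effective topos, with realizers that are not computable in general.

\subsection{Further questions}
The program $t_A$ depends only on the sentence $A$ and performs a search, so we make no claim about its efficiency. The realizers of Section~\ref{s:strict} are much more direct. It is natural to ask whether a global store could realize Transfer with set parameters while keeping them. By Theorem~\ref{r:notransfer}, some change to the machine or to the interpretation is required.

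Our results concern second-order arithmetic. To extend Theorem~\ref{r:main} to higher types by the same method, one would need an analogue of Proposition~\ref{r:axioms}(7) for predicates on sets. We have not proved one.

\end{document}
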